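\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\bV{\mathcal V_{\mathrm b}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\operatorname{Id}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Or{\operatorname{O}}
\newcommand\tb{\operatorname{tb}}

\begin{document}
\title{Resolution of smooth actions without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth action of an arbitrary Lie group on a manifold with corners can be
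resolved, by iterated blow up, to an action with smooth orbit space if and
only if it is semi-proper. This means that any two points of a compact set
which lie in the same orbit are related by an element of a fixed compact
subset of the group. There is then a canonical resolution. It carries the
iterated boundary fibrations found by Albin and Melrose for compact groups,
and it depends only on the partition into orbits. The same results hold for
Lie groupoids and singular foliations. The main step is a slice theorem: the
orbits of a semi-proper action are, transversally, those of a compact linear
group, although the isotropy groups need not be compact and the action need
not be linearizable.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Albin and Melrose \cite[Theorem 7.5]{AM} showed that a smooth, boundary
intersection free, action of a compact Lie group on a compact manifold with
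corners, $M,$ has a canonical full resolution. Radial blow up of the isotropy
types, the deepest first, produces a manifold $Y(M)$ whose orbit space is
smooth and whose new boundary hypersurfaces carry compatible equivariant
fibrations. In this paper we remove the hypotheses on the group and on the
manifold, and determine exactly which actions can be resolved in this way.

Resolution by blow up goes back to J\"anich \cite{Janich} and Davis
\cite{Davis}, and is carried out for proper actions by Duistermaat and Kolk
\cite{DK}. Posthuma, Tang and Wang \cite{PTW} showed that projective blow up
makes any proper Lie groupoid regular; their proof rests on the linearization
theorem of Weinstein and Zung \cite{Weinstein,Zung,CS}. Alexandrino
\cite{Alexandrino}, extending work of Molino, desingularized singular
Riemannian foliations, and Lytchak \cite{Lytchak} characterized those which
have a resolution preserving the transverse geometry. For local models of such
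foliations see Mendes and Radeschi \cite{MR} and de Melo, Ribeiro dos Santos
and Struchiner \cite{MRS}. All of these results start from properness or from
an adapted metric. The possibility of improving a general singular foliation
by blow up is raised by Debord and Skandalis \cite[\S5.2]{DS}.

We call an action \emph{resolved} if its orbits are the fibers of a submersion
onto a (Hausdorff) manifold with corners. For a compact group this says that
the isotropy type is locally constant. The action of a Lie group $G$ on $M$ is
\emph{semi-proper} if for each compact $C\subset M$ there is a compact
$K\subset G$ such that
\begin{equation}\label{eq:sp}
(G\cdot x)\cap C\subset K\cdot x\quad\text{for all }x\in C.
\end{equation}
Properness would require \emph{every} element relating two points of $C$ to
lie in $K.$ Here only one such element is needed for each pair, and no
condition is placed on the isotropy groups. Our main result,
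Theorem~\ref{thm:main}, is that for any Lie group and any manifold with
corners, compact or not,
\begin{equation*}
\begin{gathered}
\text{\emph{some sequence of invariant blow ups resolves the action}}\\
\Longleftrightarrow\ \text{\emph{the action is semi-proper}}\\
\Longleftrightarrow\ \text{\emph{the action has a canonical full resolution.}}
\end{gathered}
\end{equation*}
For compact $G$ and $M$ the canonical resolution is that of \cite{AM}. The
theorem holds equally for Lie groupoids and singular foliations. In particular
a singular foliation of a closed manifold can be resolved exactly when its
leaves have uniformly bounded Carnot--Carath\'eodory diameter
(Corollary~\ref{cor:fol}). This is a singular counterpart of Epstein's
criterion \cite{Epstein} for foliations with compact leaves.

The necessity of \eqref{eq:sp} is elementary. Sufficiency depends on a slice
theorem, Theorem~\ref{thm:slice}. For a semi-proper, boundary intersection
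free, action there are coordinates $(\tau,u,w)$ near each point, and a compact
linear group $H,$ such that
\begin{equation*}
(\tau,u,w)\text{ and }(\tau',u',w')\text{ lie in the same orbit}\
\Longleftrightarrow\ u'=u\text{ and }w'\in Hw.
\end{equation*}
There is no compact group over which to average, and only the orbits, not the
action, can be linearized. We therefore reverse the usual order of argument
and deduce linearization from blow up. The fixed set in a transversal is first
shown to be smooth, and is blown up. By induction the orbits upstairs form a
product near the new boundary. This gives a radial vector field which permutes
the orbits but is smooth only in polar coordinates, and its Taylor series is
then corrected term by term until it is smooth downstairs. The use of such a
vector field to produce a normal form is taken from Bursztyn, Lima and
Meinrenken \cite{BLM,Meinrenken}.

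The criterion concerns resolution to a smooth orbit space. We do not
characterize the actions with non-closed orbits which can merely be made
regular, or given a single isotropy type; an example in \S\ref{sec:res} shows
that the canonical procedure is not adequate for the latter problem. Nor does
our theorem contain that of \cite{Alexandrino}, where a partition is lifted
rather than an action.

The class of actions considered is described in \S\ref{sec:actions}, and the
reduction to a transversal is made in \S\ref{sec:trans}. Fixed sets and the
linear approximation along them are treated in \S\ref{sec:fixed}, and
invariant collars in \S\ref{sec:collar}. The slice theorem is proved in
\S\ref{sec:slice}. The resolution is constructed in \S\ref{sec:res}, which
ends with examples, and the consequences for orbit spaces and foliations are
drawn in \S\ref{sec:quot}.

\section{Actions and blow up}\label{sec:actions}

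Manifolds are Hausdorff and second countable and may have corners. We use the
terminology of \cite[\S\S1--2]{AM}. Thus boundary hypersurfaces are embedded,
and a union of disjoint ones is a \emph{collective} boundary hypersurface. A
\emph{p-submanifold} is locally the zero set of some of the coordinates of a
chart in $[0,\infty)^l\times\bbR^{n-l};$ it is \emph{interior} if no boundary
coordinate is among them. The radial blow up of a closed p-submanifold $X$
replaces it by its inward-pointing unit normals, the \emph{front face,} and
the blow-down map $\beta:[M;X]\longrightarrow M$ is proper and surjective. A
\emph{submersion} is locally a projection $U\times\bbR^k\longrightarrow U.$

A group does not act on a transversal to its orbits, so even for group actions
a more flexible notion is needed.

\begin{definition}
A \emph{family} on $M$ is a diffeomorphism between open subsets of
$A\times M,$ where $A$ has no boundary, of the form
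$(a,x)\longmapsto(a,\varphi_a(x)).$ An \emph{action,} $\Gamma,$ is a countable
collection of families which contains the identity and is closed under the
formation of inverses $\varphi_a^{-1}$ and composites $\varphi_a\varphi'_b.$
We write $\gamma\in\Gamma$ if $\gamma$ is one of the local diffeomorphisms
$\varphi_a.$ An \emph{arrow} from $x$ to $y$ is a point $(a,x)$ in the domain
of one of the families such that $\varphi_a(x)=y.$
\end{definition}

The arrows are topologized as the disjoint union of the domains. If there is
an arrow from $x$ to $y$ we write $x\sim y.$ This is the \emph{orbit relation}
$\cR\subset M\times M,$ and a set is \emph{invariant} if it is a union of
orbits. Any countable set of families generates an action. A Lie group action
is a single family, with $A=G.$ A Lie groupoid is covered by countably many
families of local bisections. The flows of local generators of a singular
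foliation are also families.

\begin{definition}
An action is \emph{semi-proper} if for each compact $C\subset M$ there is a
compact set of arrows containing an arrow from $x$ to $y$ whenever $x,y\in C$
and $x\sim y.$
\end{definition}

For a Lie group this is equivalent to \eqref{eq:sp}, since multiplication maps
the arrows continuously to $G\times M.$ For a Lie groupoid the compact set may
likewise be taken in the groupoid. So proper actions and proper groupoids are
semi-proper. For a semi-proper action $\cR$ is closed, and hence so is the
saturation of a compact set. The saturation of an open set is always open, so
$M/\Gamma$ is Hausdorff and second countable.

Let $X$ be a closed, nowhere dense, invariant p-submanifold. Each family
preserves $A\times X,$ so it lifts to $A\times[M;X].$ Thus $\Gamma$ lifts to
an action on $[M;X].$

\begin{definition}
An action is \emph{resolved} if its orbits are the fibers of a submersion onto
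a manifold. A \emph{resolution} is a finite succession of blow ups, of closed
nowhere dense invariant p-submanifolds, after which the lifted action is
resolved.
\end{definition}

\begin{lemma}\label{lem:lift}
The action on $[M;X]$ is semi-proper if and only if the action on $M$ is. In
that case the orbit relation on $[M;X]$ is the closure of the orbit relation
on $M\setminus X.$
\end{lemma}

\begin{proof}
Suppose the lifted action is semi-proper and $x,\gamma x\in C.$ If
$\beta(q)=x$ then $q$ and $\gamma q$ lie in the compact set $\beta^{-1}(C).$
So a compact set of arrows which serves for $\beta^{-1}(C)$ projects to one
which serves for $C.$

Conversely, let $C'\subset[M;X]$ be compact and let $\cK$ be a compact set of
arrows serving for a compact neighborhood of $\beta(C').$ Given
$q,\gamma q\in C',$ choose $q_n\to q$ off the front face. For large $n$ there
is an arrow $(a_n,\beta q_n)\in\cK$ from $\beta q_n$ to $\beta\gamma q_n.$ A
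subsequence converges to some $(a,\beta q)\in\cK,$ and $(a,q)$ is then an
arrow from $q$ to $\gamma q.$ The arrows lying over $\cK$ form a compact set,
so the lifted action is semi-proper. Its orbit relation is therefore closed,
and the pairs $(q_n,\gamma q_n)$ give the last statement.
\end{proof}

As in \cite{AM}, an action is \emph{boundary intersection free} if the
boundary hypersurfaces can be partitioned into invariant collective boundary
hypersurfaces. This property persists under blow up of an invariant interior
p-submanifold. It can always be arranged by passing to $M_{\tb},$ the manifold
obtained by blowing up all boundary faces in order of increasing dimension;
one groups the hypersurfaces of $M_{\tb}$ by the dimension of the face from
which they come (compare \cite[Proposition 6.2]{AM}).

\section{Transversals}\label{sec:trans}

We first recall the local product structure of orbits, as in Stefan
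\cite{Stefan} and Sussmann \cite{Sussmann}. Let $D_x\subset T_xM$ be spanned
by the derivatives of the maps $a\longmapsto\varphi_a(y)$ at all the arrows
$(a,y)$ ending at $x.$ These vectors are tangent to the boundary faces through
$x,$ and $d\gamma(D_x)=D_{\gamma x}$ for $\gamma\in\Gamma.$ Represent a basis
of $D_x$ by curves $t\longmapsto\varphi_{a(t)}\varphi_{a(0)}^{-1}(x)$ and
compose the corresponding maps. This gives $\chi_\tau\in\Gamma,$ depending
smoothly on $\tau$ in a small ball $T\subset\bbR^k,$ $k=\dim D_x,$ with
$\chi_0=\Id$ near $x$ and with the $\partial_{\tau_i}\chi_\tau(x)$ at $\tau=0$
a basis of $D_x.$

A \emph{transversal} at $x$ is an interior p-submanifold $S\ni x$ with
$T_xS\oplus D_x=T_xM.$ For small $T$ and $S,$
\begin{equation}\label{eq:product}
T\times S\ni(\tau,y)\longmapsto\chi_\tau(y)
\end{equation}
is a diffeomorphism onto a neighborhood of $x.$ The resulting projection $p$
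onto $S$ satisfies $p(z)\sim z.$

\begin{lemma}\label{lem:nec}
A resolved action is semi-proper.
\end{lemma}

\begin{proof}
Let $\pi$ be the submersion. Its target is Hausdorff, so $\cR$ is closed.
Clearly $D_y\subset\ker d\pi.$ The fiber through $y$ is the union of the
images of countably many maps $a\longmapsto\varphi_a(y),$ each of rank at most
$\dim D_y.$ So $D_y=\ker d\pi$ by Sard's theorem. If $\gamma x=y,$ take
$\chi_\tau$ as above at $y.$ By the inverse function theorem the maps
$\chi_\tau\gamma,$ $|\tau|\le\eps,$ join all equivalent pairs near $(x,y).$
Finitely many such neighborhoods cover $\cR\cap(C\times C).$
\end{proof}

The elements of $\Gamma$ which fix $x$ induce a group $\Lambda_x$ of linear
maps of $T_xM/D_x\cong T_xS.$ Set
\begin{equation*}
d(x)=\text{the codimension in }T_xM/D_x\text{ of the subspace fixed by }
\Lambda_x.
\end{equation*}
This function is constant on orbits. For a compact group $d(x)$ is the
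codimension of the isotropy type through $x.$

\begin{proposition}\label{prop:trans}
Let $\Gamma$ be semi-proper and let $S$ be a transversal at $x.$ After $S$ is
shrunk there are a family $\psi_a,$ $a\in A,$ of diffeomorphisms of $S$ fixing
$x,$ and a compact set $K\subset A,$ such that
\begin{equation}\label{eq:model}
\{y'\in S;\ y'\sim y\}=\psi_A(y)=\psi_K(y)\quad\text{for all }y\in S.
\end{equation}
If $L_a=d\psi_a(x)$ then $\Lambda_xv=L_Kv$ for all inward-pointing
$v\in T_xS.$ In particular $\Lambda_x$ has compact closure in $\GL(T_xS).$
\end{proposition}

Here $\psi_K(y)=\{\psi_a(y);a\in K\},$ and similarly for $L_Kv.$

\begin{proof}
At a point of the orbit of $x$ in the chart \eqref{eq:product}, $D$ has
dimension $k$ and contains the $\partial_{\tau_i},$ so it equals $\ker dp.$
Hence $p(\varphi_a(x))$ is locally constant in $a.$ If $\varphi_{a_0}(x)=x$ it
follows that, for $a$ near $a_0,$ $\varphi_a(x)=\chi_\tau(x)$ for some $\tau$
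and that $\psi_a=p\circ\varphi_a|_S$ fixes $x.$ Its differential is the
element of $\Lambda_x$ induced by $\chi_\tau^{-1}\varphi_a,$ so $\psi_a$ is a
diffeomorphism near $x.$

Take a compact set of arrows $\cK$ serving for a compact neighborhood of $x.$
The arrows in $\cK$ from $x$ to $x$ form a compact set. Cover their parameters
by the interiors of finitely many small closed balls. Let $K$ be the disjoint
union of these balls and $A$ that of slightly larger open ones. Every arrow in
$\cK$ with both ends close enough to $x$ has its parameter in $K.$ So there is
a neighborhood $S_1$ of $x$ in $S,$ on which all the $\psi_a^{\pm1}$ are
defined, such that equivalent points $y,y'\in S_1$ satisfy $y'\in\psi_K(y).$
Now $\psi_a^{\pm1}(y)\to x$ uniformly in $a$ as $y\to x.$ So if $S_0$ is a
small open neighborhood of $x,$ the set of points of $S_1$ equivalent to a
point of $S_0$ is the small open set $\psi_K(S_0),$ and it is preserved by all
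the $\psi_a^{\pm1}.$ Take this set as $S.$

Finally, use coordinates on $S$ centered at $x.$ If $\gamma x=x$ then
$p\gamma(\eps v)=\psi_{a(\eps)}(\eps v)$ with $a(\eps)\in K.$ Dividing by
$\eps$ and passing to a limit gives $\Lambda_xv\subset L_Kv.$ The opposite
inclusion was noted above. The inward-pointing vectors span $T_xS,$ so the
group $\Lambda_x$ is bounded.
\end{proof}

Thus near $x$ the orbit of $x$ is a submanifold with tangent space $D_x,$ and
$\Lambda_xv$ is the limit of the rescaled orbits
$\eps^{-1}\psi_K(\eps v).$ It follows that \emph{for a semi-proper action $d$
is determined locally by the orbit relation.}

\section{Fixed points}\label{sec:fixed}

In this section $\Gamma$ is semi-proper and boundary intersection free, and
$S$ is as in Proposition~\ref{prop:trans}. The family $\psi_a$ generates an
action $\Gamma_S$ on $S$ with the same two properties. We may shrink $S$ to an
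arbitrarily small invariant neighborhood of $x$ whenever convenient.

Identify $S$ with a neighborhood of $0$ in the inward-pointing cone of
$V=T_xS.$ Choose a $\Lambda_x$-invariant inner product and write
$V=V_0\oplus W,$ where $V_0$ is the fixed subspace and $W=V_0^\perp.$ Then
$\dim W=d(x).$ Each boundary coordinate is multiplied by a positive number
under each element of the bounded group $\Lambda_x,$ so it is invariant and
vanishes on $W.$ The cone is therefore a product $V_0^+\times W.$ We write its
points as $(u,w),$ with the boundary coordinates among the components of $u.$

The next result replaces Bochner's theorem on the fixed set. Its proof adapts
the classical circumcenter argument to maps which are only nearly isometric.

\begin{proposition}\label{prop:fixed}
Near $0$ the set of points fixed by $\Gamma_S$ is the graph of a smooth
function $w=s(u),$ with $s(0)=0$ and $ds(0)=0.$
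\end{proposition}

\begin{proof}
Since $L_Kw=\Lambda_xw,$ we can choose $a_1,\dots,a_N\in K$ such that the
$L_{a_i}$ have no common non-zero fixed vector in $W.$ Let $\bar L$ be their
mean. By strict convexity of the norm, $\Id-\bar L$ is invertible on $W.$ By
the implicit function theorem the equation
\begin{equation}\label{eq:mean}
\pi_W\sum_{i}\big(\psi_{a_i}(z)-z\big)=0,
\end{equation}
where $\pi_W$ is the projection onto $W,$ defines a graph of the stated form.
Fixed points satisfy \eqref{eq:mean}. We prove the converse.

Fix a small $\delta\in(0,1)$ and a convex neighborhood of $0$ on which
$\|d\psi_a-L_a\|\le\delta$ for all $a\in K.$ Let $z$ solve \eqref{eq:mean} and
be so small that its orbit $\Omega=\psi_K(z)$ lies in this neighborhood. Let
$\Delta$ be the diameter of $\Omega,$ and let $c$ and $\rho\le\Delta$ be the
center and radius of the smallest ball containing it. For $a\in K$ the
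isometry $\alpha(y)=\psi_a(z)+L_a(y-z)$ differs from $\psi_a$ by at most
$\delta\Delta$ on $\Omega.$ Since $\psi_a(\Omega)=\Omega,$ the orbit lies in
the ball of radius $\rho+\delta\Delta$ about $\alpha(c).$ Apply the
parallelogram law at the midpoint of $c$ and $\alpha(c).$ The minimality of
$\rho$ gives
\begin{equation*}
\rho^2\le\tfrac12\rho^2+\tfrac12(\rho+\delta\Delta)^2
-\tfrac14|\alpha(c)-c|^2,
\end{equation*}
so $|\alpha(c)-c|^2\le6\delta\Delta^2.$ With $w_0=\pi_W(c-z)$ this reads
\begin{equation}\label{eq:circ}
\psi_a(z)-z=(\Id-L_a)w_0+O(\sqrt\delta\,\Delta),\quad a\in K.
\end{equation}
Averaging over the $a_i$ and using \eqref{eq:mean} shows that
$w_0=O(\sqrt\delta\,\Delta).$ Then \eqref{eq:circ} gives
$\Delta\le C\sqrt\delta\,\Delta,$ with $C$ depending only on $\bar L.$ For
small $\delta$ this forces $\Delta=0.$
\end{proof}

Replace $w$ by $w-s(u).$ The fixed set becomes $\Sigma=\{w=0\},$ and
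\begin{equation}\label{eq:psi}
\psi_a(u,w)=\big(u+O(|w|),\ L_a(u)w+O(|w|^2)\big),\quad L_a(u)\in\GL(W).
\end{equation}
Let $H_u$ be the closure of the group generated by the $L_a(u),$ $a\in A.$ The
rescaling argument of Proposition~\ref{prop:trans}, applied at $(u,0),$ shows
that $H_u$ is compact and that $H_uw=L_K(u)w.$ These groups need not vary
continuously with $u,$ so we compare them with
\begin{equation*}
H=\{h\in\GL(W);\ hw\in H_0w\text{ for all }w\in W\}.
\end{equation*}
This is a closed subgroup of $\Or(W)$ with the same orbits as $H_0,$ and it
fixes no non-zero vector.

We use the theorem of Montgomery and Zippin \cite{MZ}, \cite[\S4.2]{Palais}:
if $H$ is a compact subgroup of a Lie group and $U$ is a neighborhood of the
identity, then every subgroup contained in a sufficiently small neighborhood
of $H$ is conjugated into $H$ by an element of $U.$

\begin{proposition}\label{prop:linear}
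After $S$ is shrunk there is a change of coordinates
$(u,w)\longmapsto(u,g(u)w),$ with $g(u)\in\GL(W)$ smooth and $g(0)=\Id,$ after
which every $H_u$ is a subgroup of $H$ with the same orbits as $H.$
\end{proposition}

\begin{proof}
Suppose $u_n\to0$ and $h_n\in H_{u_n}.$ Then $h_n^{\pm1}w\in L_K(u_n)w$ for
all $w,$ so a subsequence of the $h_n$ converges in $\GL(W),$ and its limit
lies in $H.$ Thus $H_u$ enters any given neighborhood of $H$ as $u\to0.$ Hence
there are $g_u\in\GL(W),$ tending to $\Id$ as $u\to0$ but with no other
regularity, such that $H'_u=g_uH_ug_u^{-1}\subset H.$

We claim that $H'_u$ and $H$ have the same orbits for small $u.$ Let $Hw_0$ be
a principal orbit, so that a neighborhood of it is equivariantly the product
of $Hw_0$ and a disc. The map $a\longmapsto L_a(0)w_0$ from $A$ to $Hw_0$ is
onto. So its image meets every component and, by Sard's theorem, it has rank
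$\dim Hw_0$ at some point. For $(u,w)$ near $(0,w_0)$ the map
$a\longmapsto g_uL_a(u)g_u^{-1}w$ from $A$ to $Hw$ has the same two
properties. The compact orbit $H'_uw$ is therefore open in $Hw$ and meets all
its components, so equals it. Consequently an $H'_u$-invariant polynomial is
$H$-invariant on an open set, and hence everywhere. Invariant polynomials
separate the orbits of a compact linear group, so the claim follows.

It remains to make the conjugation smooth. Choose $m$ so that the space $I$ of
$H$-invariant polynomials of degree at most $m$ separates the orbits. The
corresponding space for $H_u$ is $I_u=g_u^*I,$ and its joint level sets are
the orbits of $H_u.$ Choose finitely many $b_i\in K$ such that $I$ is the
common null space of the $L_{b_i}(0)^*-\Id$ on polynomials of degree at most
$m.$ The common null space of the $L_{b_i}(u)^*-\Id$ contains $I_u$ and has
dimension at most $\dim I$ for small $u,$ so it equals $I_u.$ Having constant
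dimension, it depends smoothly on $u.$ Thus $u\longmapsto I_u$ is a smooth map
into the $\GL(W)$-orbit of $I$ in a Grassmannian. This orbit is an embedded
submanifold, since the action is algebraic. So $I_u=g(u)^*I$ with $g(u)$
smooth and $g(0)=\Id.$ Then $g(u)$ maps the orbits of $H_u$ onto those of $H,$
and $g(u)H_ug(u)^{-1}\subset H$ by the definition of $H.$
\end{proof}

\section{Invariant functions and collars}\label{sec:collar}

\begin{definition}
A \emph{linear chart} at $x$ is a chart centered at $x$ with image
$T\times\Sigma\times W_\eps,$ together with a compact group $H\subset\Or(W)$
fixing no non-zero vector, such that
\begin{equation*}
(\tau,u,w)\sim(\tau',u',w')\Longleftrightarrow u'=u\text{ and }w'\in Hw.
\end{equation*}
Here $T$ is a ball in $\bbR^k,$ $\Sigma$ is a neighborhood of the origin in
some $[0,\infty)^l\times\bbR^{l'},$ and $W_\eps$ is a ball about the origin in
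a Euclidean space $W.$
\end{definition}

For a semi-proper action $d$ depends only on the orbit relation, so in a
linear chart it can be computed from $H.$ At a point with $w\ne0$ the
stabilizer in $H$ fixes the directions of $\Sigma$ and also the radial
direction in $W.$ Therefore
\begin{equation}\label{eq:d}
d=\dim W\text{ where }w=0,\qquad d<\dim W\text{ where }w\neq0.
\end{equation}

For the rest of this section let $\Gamma$ be a semi-proper action on a
manifold $B$ with a linear chart at every point, and let $\cA$ be the algebra
of smooth invariant functions. Any $H$-invariant
$f\in C_c^\infty(\Sigma\times W_\eps)$ extends to an element of $\cA.$ Indeed,
extend it to be constant on orbits and zero off the saturation of the chart.
The extension is locally of the form $f\circ p\circ\gamma$ on this open set,
and it vanishes off the saturation of the support of $f,$ which is closed.

\begin{lemma}\label{lem:flow}
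Let $X$ be a smooth vector field with $X\cA\subset\cA.$ If two integral curves
of $X,$ defined on the same interval, are at equivalent points at one time,
then they are at equivalent points at all times.
\end{lemma}

\begin{proof}
The set of such times is closed, so we need only show that it is open. Suppose
$\gamma c(0)=c'(0),$ and take a linear chart at $c(0).$ Then $c$ and
$\gamma^{-1}c'$ are integral curves of $X$ and $\gamma^*X$ with the same
initial point. Restrict $X$ to $\tau=0,$ drop its $\tau$ components, and
average over $H.$ Extend the resulting field $\bar X$ smoothly and invariantly
across the boundary of $\Sigma.$ For $f\in\cA$ the function $Xf$ is invariant,
so $Xf=(\gamma^*X)f=\bar Xf$ near $c(0).$ By the extension property the same
holds for every $H$-invariant function $f(u,w).$

Let $y(t)$ be the $(u,w)$ component of either curve. The flow of $\bar X$
commutes with $H,$ so $f(\exp(-t\bar X)y(t))$ has zero derivative for every
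$H$-invariant $f.$ Hence $y(t)\in H\exp(t\bar X)y(0)$ for small $t,$ for both
curves.
\end{proof}

\begin{proposition}\label{prop:collar}
Let $\partial$ be an invariant collective boundary hypersurface of $B$ and let
$F\subset\partial$ be compact. There are a neighborhood $\partial'$ of $F$ in
$\partial$ and a collar $\Psi:\partial'\times[0,\eps)\longrightarrow B,$ with
$\Psi(q,0)=q,$ such that
\begin{equation*}
\Psi(q,t)\sim\Psi(q',t')\Longleftrightarrow q\sim q'\text{ and }t=t'.
\end{equation*}
\end{proposition}

\begin{proof}
In a linear chart at $q\in F$ we may suppose that $\partial=\{u_1=0\}.$ Let
$N'=\rho\,\partial_{u_1},$ where $\rho\in C_c^\infty(\Sigma\times W_\eps)$ is
non-negative, $H$-invariant and positive at $q.$ For $f\in\cA,$ $N'f$ extends
to some $f'\in\cA.$ Near each point of the saturation of the chart there is a
pull-back $\gamma^*N',$ and $(\gamma^*N')f=f'$ whichever $\gamma$ is used. Off
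the saturation of the support of $\rho$ use the zero vector field. Patching by
an ordinary partition of unity gives a vector field which sends $f$ to $f',$
so preserves $\cA.$ It is nowhere outward-pointing on $\partial,$ is strictly
inward-pointing at $q,$ and is tangent to the other boundary hypersurfaces.

A finite sum, $N,$ of such fields is strictly inward-pointing along $F.$ Let
$\Psi$ be given by its flow. By Lemma~\ref{lem:flow}, $q\sim q'$ implies
$\Psi(q,t)\sim\Psi(q',t).$ Conversely, if $\Psi(q,t)\sim\Psi(q',t')$ with
$t\le t',$ the lemma gives $q\sim\Psi(q',t'-t).$ Since $\partial$ is invariant
it follows that $t'=t$ and $q\sim q'.$
\end{proof}

\section{The slice theorem}\label{sec:slice}

We return to the transversal $S$ of \S\ref{sec:fixed}, with $W\neq0$ and with
the coordinates of Proposition~\ref{prop:linear}. Let $B=[S;\Sigma],$ with
polar coordinates $w=r\theta,$ $\theta\in\bbS W.$ By \eqref{eq:psi} and
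Proposition~\ref{prop:linear} the orbits in the front face are the sets
$\{u\}\times H\theta.$ Write
\begin{equation*}
R=w\cdot\partial_w=r\partial_r,\qquad\delta_\lambda(u,w)=(u,\lambda w).
\end{equation*}

Let $\bV$ be the space of smooth vector fields on $B$ tangent to all boundary
hypersurfaces. For vector fields, $O(r^k)$ denotes an element of $r^k\bV.$
Each $X\in\bV$ has a Taylor series $\sum_{j\ge0}X_j$ at $r=0,$ where $X_j$ is
smooth in $w\ne0$ and $\delta_\lambda^*X_j=\lambda^jX_j.$ Let $P_j$ be the
finite dimensional space of vector fields
\begin{equation*}
\sum_ip_i(w)\partial_{u_i}+q(w)\cdot\partial_w,
\end{equation*}
with $p_i$ and $q$ homogeneous polynomials of degrees $j$ and $j+1.$ By
Taylor's theorem and Borel's lemma, $X\in\bV$ is smooth on $S$ if and only if
each $X_j$ is a smooth function of $u$ with values in $P_j.$

A diffeomorphism is \emph{tangent to the identity} if in polar coordinates it
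has the form $(u+O(r),\theta+O(r),r+O(r^2)).$ Such a map does not change the
leading Taylor term of a function or of a vector field. By \eqref{eq:psi},
$\psi_a$ is the composite of such a map with
$L_a:(u,w)\longmapsto(u,L_a(u)w).$

The following lemma and its proof are from \cite{BLM}.

\begin{lemma}\label{lem:euler}
If $E=R+O(r)$ is smooth on $S$ then there is a diffeomorphism $\kappa$ between
neighborhoods of $\Sigma$ in $S,$ tangent to the identity, with
$\kappa^*E=R.$
\end{lemma}

\begin{proof}
The vector field $X_s=s^{-1}(\delta_s^*E-R)$ is smooth on $S,$ depends
smoothly on $s\in[0,1],$ and is $O(r).$ Moreover
$\frac d{ds}\delta_s^*E=[R,X_s]=[\delta_s^*E,X_s].$ If $\kappa_s$ is the flow
of $X_s$ it follows that $\kappa_s^*\delta_s^*E$ is independent of $s.$ Take
$\kappa=\kappa_1.$
\end{proof}

The next proposition allows us to descend from $B$ to $S.$ In it $\cA$ is the
algebra of invariant functions which are smooth on $B.$

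\begin{proposition}\label{prop:descent}
Suppose there is a diffeomorphism
$\Psi:\Sigma\times\bbS W\times[0,\eps)\longrightarrow B,$ tangent to the
identity, which maps the $H$-orbits onto the orbits of $\Gamma_S.$ Then, after
$S$ is shrunk, there is a vector field $\Xi=R+O(r)$ which is smooth on $S$ and
satisfies $\Xi\cA\subset\cA.$
\end{proposition}

\begin{proof}
We construct inductively $\Xi_k\in\bV$ preserving $\cA,$ and $E_k=R+O(r)$
smooth on $S,$ such that $\Xi_k-E_k=O(r^k).$ Start with $\Xi_1=\Psi_*R$ and
$E_1=R.$ Given $\Xi_k$ and $E_k,$ let $Y$ be the term of degree $k$ in
$\Xi_k-E_k.$ Let $\sigma=(\sigma_1,\dots,\sigma_N)$ consist of the coordinates
$u_i,$ which have degree $0,$ and of homogeneous generators for the
$H$-invariant polynomials on $W.$ Set
\begin{equation*}
Q=\{X\sigma;\ X\in P_k\}.
\end{equation*}
This is a finite dimensional $H$-invariant space of vector-valued polynomials
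in $w.$ We first show that
\begin{equation}\label{eq:cocycle}
L_a^*(Y\sigma)-Y\sigma\in Q\quad\text{for each fixed }u\text{ and each }
a\in A.
\end{equation}

Neither $Y$ nor $L_a$ is altered by a change of coordinates on $S$ which is
tangent to the identity. So in proving \eqref{eq:cocycle} we may suppose, by
Lemma~\ref{lem:euler}, that $E_k=R$ and $\Xi_k=R+Y+O(r^{k+1}).$ Let $\sigma_i$
have degree $m.$ There is then a function
\begin{equation}\label{eq:f}
f\in\cA,\qquad f=\sigma_i+O(r^{m+k}).
\end{equation}
Indeed, $\Psi_*\sigma_i$ lies in $\cA$ and has leading term $\sigma_i.$ If
$f\in\cA$ and $f=\sigma_i+O(r^{m+j})$ with $1\le j<k,$ then
$f-j^{-1}(\Xi_k-m)f$ lies in $\cA$ and equals $\sigma_i+O(r^{m+j+1}).$

The vector field $\Theta=\psi_a^*\Xi_k-\Xi_k$ is $O(r).$ It annihilates $\cA,$
because $f$ and $\Xi_kf$ are both invariant when $f\in\cA.$ With $f$ as in
\eqref{eq:f} it follows that
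$\Theta\sigma_i=\Theta(\sigma_i-f)=O(r^{m+k+1}).$ So the term $\Theta_k$ of
degree $k$ annihilates every $\sigma_i.$ On the other hand
\begin{equation*}
\Theta_k=(\psi_a^*R-R)_k+L_a^*Y-Y.
\end{equation*}
The first term takes values in $P_k,$ since $\psi_a^*R$ is smooth on $S.$
Since $L_a^*\sigma=\sigma,$ applying this identity to $\sigma$ gives
\eqref{eq:cocycle}.

Fix $u.$ The $h\in H$ for which $h^*(Y\sigma)-Y\sigma\in Q$ form a closed
subgroup, which contains $H_u$ by \eqref{eq:cocycle}. The average of a
function over $H_u$ equals its average over $H,$ since the two groups have the
same orbits. Denoting this average by a bar, we conclude that
\begin{equation*}
Y\sigma-\overline{Y\sigma}\in Q.
\end{equation*}
The left side is smooth in $u.$ Applying a fixed linear right inverse of
$P_k\longrightarrow Q$ gives $X^{(k)},$ smooth in $u$ with values in $P_k,$
such that $X^{(k)}\sigma=Y\sigma-\overline{Y\sigma}.$ In particular
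$X^{(k)}u_i=Yu_i-\overline{Yu_i},$ so $X^{(k)}$ is tangent to the boundary of
$S,$ as $Y$ is.

Set $Z^{(k)}=Y-X^{(k)}.$ Then $Z^{(k)}\sigma$ is $H$-invariant, so the
difference between $Z^{(k)}$ and its $H$-average annihilates $\sigma,$ and
hence all invariant polynomials in $(u,w).$ These are $C^1$-dense, on compact
sets, in the smooth invariant functions. So $Z^{(k)}$ maps $H$-invariant
functions to $H$-invariant functions, and $\Psi_*Z^{(k)}$ preserves $\cA.$
Returning to the original coordinates, we complete the inductive step by
setting
\begin{equation*}
\Xi_{k+1}=\Xi_k-\Psi_*Z^{(k)},\qquad E_{k+1}=E_k+X^{(k)}.
\end{equation*}

Finally shrink $\Sigma$ to a relatively compact neighborhood of $0.$ Choose
$\zeta\in C_c^\infty(\bbR)$ equal to $1$ near $0$ and let $\eps_k\to0$ rapidly.
As in Borel's lemma,
\begin{equation*}
\Xi=\Psi_*\Big(R-\sum_{k\ge1}\zeta(r/\eps_k)Z^{(k)}\Big)
\end{equation*}
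converges in $\bV$ and has Taylor series $R+\sum_kX^{(k)}.$ It is therefore
smooth on $S.$ It preserves $\cA$ because each term does.
\end{proof}

\begin{theorem}\label{thm:slice}
A semi-proper, boundary intersection free, action has a linear chart at every
point.
\end{theorem}

\begin{proof}
We use induction on $d(x),$ over all such actions. By \eqref{eq:product} it
suffices to find a linear chart for $\Gamma_S$ at $0.$ If $d(x)=0$ then every
point near $0$ is fixed, by Proposition~\ref{prop:fixed}, and we are done. So
suppose that $W\ne0.$

The action on $B=[S;\Sigma]$ is boundary intersection free, and it is
semi-proper by Lemma~\ref{lem:lift}. Let $F=\{0\}\times\bbS W$ be the fiber of
the front face over $0,$ and let $q\in F.$ The orbit of $q$ lies in $F,$ so
$T_qB/T_qF$ is a quotient of $T_qB/D_q.$ By \eqref{eq:psi} the group
$\Lambda_q$ preserves $dr$ and changes each $du_i$ by a multiple of $dr.$ So
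it acts unipotently on $T_qB/T_qF.$ Being bounded, it acts trivially there,
and it acts completely reducibly on $T_qB/D_q.$ Hence
\begin{equation*}
d(q)\le\dim F=d(x)-1.
\end{equation*}
By induction there is a linear chart at each point of $F.$ By \eqref{eq:d},
$d<d(x)$ near $F.$ So, after $S$ is shrunk, there is a linear chart at every
point of $B.$

Apply Proposition~\ref{prop:collar} to the front face and $F.$ The collar
variable is an invariant function $t=c(u,\theta)r+O(r^2),$ with $c>0.$ Each
$L_a(u)$ is orthogonal, so the invariance of $t$ gives
$c(u,L_a(u)\theta)=c(u,\theta).$ Thus $c$ is $H$-invariant. Replacing $t$ by
$t/c$ makes the collar tangent to the identity, without changing the
description of the orbits in it. The orbits of points near $F$ stay near $F,$
so a small product collar is invariant and we may take it to be $B.$
Proposition~\ref{prop:descent} now provides $\Xi.$ By Lemma~\ref{lem:euler} we
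can choose coordinates on $S$ near $0$ in which $\Xi=R,$ with the $L_a(u)$
unchanged.

Let $y=(u,w)$ be small and $0<\lambda\le1.$ By Lemma~\ref{lem:flow},
$\delta_\lambda$ maps the orbit of $y$ into the orbit of $\delta_\lambda y.$
It is onto. Indeed, if $z\sim\delta_\lambda y$ then
$\delta_sz\sim\delta_{s\lambda}y$ for $1\le s\le1/\lambda$ as long as
$\delta_sz$ stays in the coordinate patch; and it cannot leave, because the
orbits of the points $\delta_\mu y,$ $\mu\le1,$ lie in a compact part of the
patch. Thus the orbit of $y$ equals
\begin{equation*}
\delta_\lambda^{-1}\psi_K(\delta_\lambda y)\quad\text{for every }
\lambda\in(0,1].
\end{equation*}
By \eqref{eq:psi} these compact sets converge, as $\lambda\to0,$ to
$\{u\}\times L_K(u)w=\{u\}\times Hw.$ So this is the orbit of $y.$
\end{proof}

\section{Resolution of semi-proper actions}\label{sec:res}

We use the following form of \cite[Definitions 3.3 and 7.3]{AM}. Only the
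hypersurfaces created by the resolution are required to carry fibrations.

\begin{definition}\label{def:full}
A resolution $Y$ of an action on $M,$ $\dim M=n,$ is \emph{full} if its new
boundary hypersurfaces are partitioned into invariant collective hypersurfaces
$\partial_1Y,\dots,\partial_nY,$ possibly empty, with the following
properties.
\begin{enumerate}
\item[a)] There are equivariant fibrations
$\phi_j:\partial_jY\longrightarrow Y_j,$ with compact fibers of dimension
$j-1,$ and the action on each $Y_j$ is resolved.
\item[b)] If $j<i$ then $\phi_j(\partial_jY\cap\partial_iY)$ is a collective
boundary hypersurface of $Y_j.$ It has a fibration $\phi_{ji}$ onto a union of
components of $Y_i,$ and $\phi_{ji}\circ\phi_j=\phi_i$ on
$\partial_jY\cap\partial_iY.$
\end{enumerate}
\end{definition}

Given an action on $M,$ let $M_n=M$ if it is boundary intersection free and
$M_n=M_{\tb}$ otherwise. The \emph{canonical procedure} is
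\begin{equation}\label{eq:canon}
Y_j=\{q\in M_j;\ d(q)=j\},\qquad M_{j-1}=[M_j;Y_j],\qquad j=n,\dots,1,
\end{equation}
where $d$ is computed for the lifted action on $M_j.$ When this is defined we
set $Y(M)=M_0.$

\begin{theorem}\label{thm:main}
For any action on a manifold with corners, $M,$ the following are equivalent.
\begin{enumerate}
\item[i)] The action has a resolution.
\item[ii)] The action is semi-proper.
\item[iii)] Each $Y_j$ in \eqref{eq:canon} is a closed invariant interior
p-submanifold of codimension $j,$ and $Y(M)$ is a full resolution of $M_n.$
\end{enumerate}
Moreover $Y(M),$ with its orbits and its fibrations, depends only on the orbit
relation: a diffeomorphism which maps the orbits of one semi-proper action
onto those of another lifts to the canonical resolutions.
\end{theorem}

\begin{proof}
Clearly iii) implies i), and i) implies ii) by Lemmas~\ref{lem:nec} and
\ref{lem:lift}. Assume ii). We show by downward induction that the action on
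$M_j$ is semi-proper and boundary intersection free, with $d\le j.$ This holds
for $j=n.$ Suppose it holds for some $j\ge1.$ By Theorem~\ref{thm:slice} and
\eqref{eq:d}, $Y_j$ is closed, and in a linear chart at any of its points it
is $T\times\Sigma\times\{0\},$ with $\dim W=j.$ So it is an invariant interior
p-submanifold of codimension $j.$ The action on $M_{j-1}$ is then boundary
intersection free, and semi-proper by Lemma~\ref{lem:lift}. Over the chart,
$M_{j-1}$ is
\begin{equation*}
T\times\Sigma\times[0,\eps)\times\bbS W,
\end{equation*}
and by the same lemma the orbits there are the sets
$T\times\{u\}\times\{r\}\times H\theta.$ So $d$ is the pull-back of the
corresponding function for the action of $H$ on $\bbS W,$ which is at most
$j-1.$ This completes the induction.

On $Y=M_0$ we have $d=0,$ so in each linear chart $W=0$ and the orbits are the
sets $T\times\{u\}.$ The same holds on each $Y_j.$ The sets $\Sigma$ give
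charts on the orbit space, which is Hausdorff and second countable, and the
transition maps are locally of the form $p\circ\gamma,$ so smooth. The
boundary hypersurfaces of the orbit space are embedded because the action is
boundary intersection free. Thus the actions on $Y$ and on the $Y_j$ are
resolved.

Let $\partial_jY$ be the preimage of $Y_j$ under the blow-down map
$Y\longrightarrow M_j,$ and let $\phi_j$ be the restriction of this map. The
product description above persists at each later stage. That is, over a linear
chart at a point of $Y_i,$ the manifold $M_j,$ for $j<i,$ is
\begin{equation}\label{eq:local}
T\times\Sigma\times[0,\eps)\times F_j,
\end{equation}
where $F_j$ is the corresponding stage of \eqref{eq:canon} for the action of
$H$ on $F=\bbS W.$ Taking $j=0$ shows that $\partial_iY$ is the collective
boundary hypersurface $\{r=0\},$ and that $\phi_i$ is locally the projection
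\begin{equation*}
T\times\Sigma\times Y(F)\longrightarrow T\times\Sigma.
\end{equation*}
This proves a). For $1\le j<i,$ let $F'_j\subset F_j$ be the submanifold blown
up in $F_j.$ In \eqref{eq:local} we have
\begin{equation*}
Y_j=T\times\Sigma\times[0,\eps)\times F'_j,\qquad
\phi_j(\partial_jY\cap\partial_iY)=T\times\Sigma\times\{0\}\times F'_j.
\end{equation*}
The blow-down map $M_j\longrightarrow M_i$ restricts on the second set to the
projection onto $T\times\Sigma.$ Taking this restriction as $\phi_{ji}$ proves
b), and hence iii).

Finally, the orbit relation on $M$ determines whether the action is boundary
intersection free, and so determines $M_n.$ The orbit relation on $M_j$
determines $d,$ hence $Y_j,$ and hence by Lemma~\ref{lem:lift} the orbit
relation on $M_{j-1}.$
\end{proof}

\begin{remark}
For a proper action of a Lie group, the tube theorem shows that the set
$\{d=d(x)\}$ coincides near $x$ with the isotropy type of $x.$ So the isotropy
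type is locally constant on $Y(M)$ and on each $Y_j.$ If $G$ and $M$ are
compact, $Y(M)$ is the resolution of \cite{AM}. To see this, let $X$ be a
closed isotropy type, with its open components discarded. A component of $X$
of codimension $j$ has a neighborhood which \eqref{eq:canon} leaves untouched
until the $j$th stage, when that component is blown up. Hence
$Y([M;X])=Y(M),$ and the order chosen in \cite{AM} gives the same manifold.
\end{remark}

\begin{remark}
The proof that i) implies ii) uses only that the blow-down map is a proper
equivariant surjection. So if a Lie group action is not semi-proper, it cannot
be resolved by projective or weighted blow ups either.
\end{remark}

Consider the action $z\longmapsto e^{itf(|z|^2)}z$ of $\bbR$ on $\bbC,$ where
$f$ is smooth and $f(s)>0$ for $s>0.$ If $f(0)>0$ the action is semi-proper,
though not proper, and $Y(\bbC)=[\bbC;\{0\}].$ If $f$ is also non-constant the
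isotropy groups vary continuously on an open set. So the action is not
linearizable near $0$ when $f'(0)\neq0,$ and no blow up gives it a single
isotropy type; this is why resolution is defined here in terms of the orbit
space. If $f(0)=0$ the orbits are the same but the periods are unbounded, and
there is no resolution. Thus compact orbits and a Hausdorff orbit space are
not enough. They do not give linear charts either. The Hamiltonian flow of
$x^4+y^4$ on $\bbR^2$ has both properties, but its orbits are homothetic and
are not ellipses, so no diffeomorphism straightens them to concentric circles.

Next let $\bbZ$ act on $\bbR\times\bbC$ by
$(x,z)\longmapsto(2x,e^{i\alpha}z),$ with $\alpha/\pi$ irrational. This action
is not semi-proper. Blowing up the line $z=0$ makes it free. However, the only
point with non-trivial isotropy is the origin, and successive blow up of the
points with non-trivial isotropy never ends, since the end points of the two
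lifted half-lines $\{z=0\}$ are fixed at every stage. So the equivalence of i)
and iii) fails if a single isotropy type is taken as the goal.

\section{Orbit spaces and foliations}\label{sec:quot}

\begin{corollary}
For a semi-proper action, $Z(M)=Y(M)/\Gamma$ and $Z_j=Y_j/\Gamma$ are
manifolds with corners. The maps $\phi_j$ and $\phi_{ji}$ descend to
fibrations with compact fibers, satisfying the compatibility conditions in
Definition~\ref{def:full} b). If $M$ is compact then
$Y(M)\longrightarrow Z(M)$ is a fiber bundle.
\end{corollary}

\begin{proof}
The first statement is part of Theorem~\ref{thm:main}. Passing to the quotient
in \eqref{eq:local} removes the factor $T$ and divides the last factor by $H.$
So over the open set $\Sigma\subset Z_i$ the maps induced by $\phi_i$ and
$\phi_{ji}$ are the projections from $\Sigma\times(Y(F)/H)$ and
$\Sigma\times(F'_j/H).$ The last statement holds because a proper submersion
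is locally trivial.
\end{proof}

In particular every proper Lie groupoid has a canonical resolution whose orbit
space is a manifold with corners, where the projective construction of
\cite{PTW} leaves an orbifold.

Finally, let $X_1,\dots,X_m$ be vector fields on a closed manifold $M$ with
$[X_i,X_j]=\sum_kc_{ij}^kX_k$ for some smooth functions $c_{ij}^k.$ The family
$e_\tau=\exp(\sum_i\tau_iX_i),$ $\tau\in\bbR^m,$ generates an action whose
orbits are the leaves of the singular foliation spanned by the $X_i.$ Call a
path \emph{admissible} if $\dot y=\sum_ib_i(t)X_i(y)$ with $b$ piecewise
continuous and $|b|\le1.$ The Carnot--Carath\'eodory distance between two
points of a leaf is the infimum of the durations of the admissible paths
joining them.

\begin{corollary}\label{cor:fol}
This action has a resolution if and only if the Carnot--Carath\'eodory
diameters of the leaves are uniformly bounded. In that case the leaves are
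compact and there is a linear chart at every point.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and \ref{thm:slice} it suffices to show that
bounded diameter is equivalent to semi-properness. A compact set of arrows
involves boundedly many factors $e_\tau,$ with $\tau$ bounded. So
semi-properness bounds the diameters.

For the converse, note that
\begin{equation*}
\partial_{\tau_i}e_\tau(x)=\int_0^1\big((e_{s\tau})_*X_i\big)(e_\tau x)\,ds
=\sum_j\mu_{ij}(\tau,x)X_j(e_\tau x),
\end{equation*}
where $\mu$ is smooth and $\mu(0,x)=\Id.$ Here the coefficients of
$(e_{s\tau})_*X_i$ are found by solving a linear differential equation built
from the $c_{ij}^k.$ Since $M$ is compact there is $\delta>0$ such that, for
every $x$ and $b,$ the equation $\sum_i\dot\tau_i\mu_{ij}(\tau,x)=b_j$ with
$\tau(0)=0$ has a solution with $|\tau|\le1$ on $[0,\delta].$ By uniqueness,
$e_{\tau(t)}x$ is the admissible path from $x$ determined by $b.$ So if the
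diameters are less than $N\delta,$ any two points of a leaf are joined by a
composite of $N$ maps $e_\tau$ with $|\tau|\le1.$
\end{proof}

For a single vector field the condition is that every non-constant orbit is
periodic and that the periods are bounded. The period functions of such flows
near fixed points are studied by Maksymenko \cite{Maksymenko}.

\end{document}
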